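\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Transparency of vierbein walls.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fermion can cross a vierbein wall, where a speed of light passes through zero, only with the help of Planck-scale terms in its spectrum. We find the scattering matrix of the wall in the limit where these terms are small, and prove a bound on the error. The result covers any smooth profile with a simple zero and any polynomial correction whose leading term opens no new channels. The limiting transmission probability is at least $\tanh^2(k/2T_H)$, where $k$ is the momentum in flat coordinates and $T_H$ is the Hawking temperature of the wall. Every correction that is even in momentum, including that of the $^3$He-A film, gives exactly this value. Odd corrections give all larger values. The transmission through a pair of walls is log-periodic in the Planck scale.
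\end{abstract}

\maketitle

\section{Introduction.}

Quasiparticles in a $^3$He-A film move in an effective gravitational field. At a domain wall between opposite orientations of the orbital momentum, their speed of light $c(x)$ changes sign and the contravariant metric degenerates \cite{JV}. If the wall is at rest, each of its sides is a complete flat spacetime \cite{Volovik,JK}. The relativistic theory therefore says nothing about passage from one side to the other.

Volovik \cite{Volovik,Review} proposed to join the two sides by analytic continuation around the zero of $c$ and by conservation of the current. The resulting wave functions contain the temperature $T_H=c'(0)/2\pi$. He justified them quasiclassically, for momenta $k\gg T_H$ in flat coordinates, where a superluminal correction to the spectrum carries the particle across without reflection. He concluded that the connection depends on Planck-scale physics only through the possibility of superluminal motion. His argument leaves open the range $k\lesssim T_H$, and he does not calculate the scattering matrix.

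Later work includes transitions through degenerate tetrads in superfluids \cite{NV}, interfaces where a Dirac velocity changes sign \cite{Gogin}, and chains whose hopping vanishes at an end \cite{Morice}. Perfect transmission has recently been reported for the other type of wall, which has a degenerate covariant metric and lies at finite proper distance \cite{EV}. The momentum representation used below comes from the theory of Hawking radiation with dispersion \cite{BMPS,Corley,CPF}, where the matching to the exterior has also been studied by Orr--Sommerfeld asymptotics \cite{BCV}. The thermal weights of modes with a definite sign of momentum go back to Ref.~\cite{DR}. We know of no derivation of the scattering matrix of the static vierbein wall beyond the quasiclassical limit.

Here we obtain this matrix at any fixed ratio $k/T_H>0$. When the Planck length $h$ tends to zero, the transmission probability tends to
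\begin{equation}
{\cal T}=1-\frac{\cos^2(\Delta/2)}{\cosh^2(k/2T_H)}\;\ge\;\tanh^2\frac{k}{2T_H}.
\label{main}
\end{equation}
Planck-scale physics enters only through the angle $\Delta$, which depends on the form of the correction but not on $h$. We calculate $\Delta$ and the scattering phases in closed form for pure power corrections, and we extend the result to several walls.

\section{Vierbein wall.}

We set $\hbar=1$, denote the Pauli matrices by $\tau^a$, and put $p=-i\partial_x$. The Hamiltonian is
\begin{gather}
H_h=\tau^1D_c+\beta+F(hp),\label{H}\\
D_c=\tfrac12(cp+pc),\qquad \beta=M\tau^3-\mu\tau^2,\qquad F(q)=\sum_{j=1}^nF_jq^j ,\nonumber
\end{gather}
with real constants $M,\mu$ and Hermitian $2\times2$ matrices $F_j$. We make two assumptions.

(i) The function $c$ is smooth and vanishes only at $x=0$, where $\kappa=c'(0)>0$. It has nonzero limits $c_\pm$ at $\pm\infty$. The differences $c-c_\pm$ and all derivatives of $c$ are integrable at $\pm\infty$.

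(ii) The matrix $\tau^1F_n$ has no real eigenvalue. As we shall see, this excludes additional propagating waves of short wavelength.

The Bogoliubov--Nambu Hamiltonian of the film \cite{Volovik} is
\[
\frac{p^2+p_y^2-p_F^2}{2m}\,\tau^3+\tau^1D_c+c_0p_y\tau^2,\qquad c=c_0\tanh(x/d).
\]
A constant rotation about $\tau^1$ brings it to the form (\ref{H}), with
\begin{equation}
F(q)=q^2\tau^2,\quad h=(2m)^{-1/2},\quad M=-c_0p_y,\quad \mu=\frac{p_F^2-p_y^2}{2m}.
\label{film}
\end{equation}
Reference \cite{Volovik} treats $\mu=0$.

For an energy $E>\sqrt{M^2+\mu^2}$ we write
\[
k=\sqrt{E^2-M^2-\mu^2},\qquad \nu=k/\kappa,\qquad T_H=\kappa/2\pi ,
\]
so that $\pi\nu=k/2T_H$. Throughout, $c$ and $F$ are fixed and $(E,M,\mu)$ ranges over a compact subset of this region. Constants $C$ are uniform on that set and independent of $h$. We put $\rho=2$ if $F_1=0$ and $c''(0)=0$, and $\rho=1$ otherwise. In both cases $F_j=0$ for $j<\rho$.

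The smooth change of variable
\begin{equation}
z(x)=x\exp\int_0^x\Big(\frac{\kappa}{c(t)}-\frac1t\Big)dt
\label{z}
\end{equation}
maps the line onto itself. It satisfies $cz'=\kappa z$ and $z'=1+O(|x|^\rho)$. On each side $\sigma={\rm sgn}\,x$, the flat coordinate is $\xi=\kappa^{-1}\ln|z|$. It obeys $d\xi=dx/c$ and runs from $-\infty$ at the wall to $+\infty$ far away. The substitution
\begin{equation}
\psi=|c|^{-1/2}Y(\xi)
\label{Y}
\end{equation}
turns $D_c$ into $-i\partial_\xi$. For $F=0$ the solutions at energy $E$ are therefore $Y=w_\pm e^{\pm ik\xi}$, where
\begin{equation}
w_\pm=\frac{1}{\sqrt{2k(E+M)}}\begin{pmatrix}E+M\\ \pm k-i\mu\end{pmatrix},
\qquad w_\pm^\dagger\tau^1w_\pm=\pm1,\qquad w_+^\dagger\tau^1w_-=0 .
\label{w}
\end{equation}
On both sides, $w_-$ describes the incoming wave and $w_+$ the outgoing one.

\section{Fermions across a linear wall.}

In the variable $y=x/h$, the Hamiltonian near the wall approaches
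\begin{equation}
H_{\rm lin}=\kappa\tau^1D+\beta+F(p),\qquad D=\tfrac12(yp+py),\qquad p=-i\partial_y .
\label{Hlin}
\end{equation}
We first solve $H_{\rm lin}f=Ef$ exactly.

\subsection{Scattering matrix.}

Write $f(y)=(2\pi)^{-1/2}\int e^{ipy}\hat f(p)\,dp$. On the half-line $p=\eta e^u$, $\eta=\pm1$, put $\hat f=|p|^{-1/2}\varphi(u)$. Then $D=i\partial_u$, and
\begin{equation}
i\kappa\tau^1\varphi'+\big[\beta+F(\eta e^u)\big]\varphi=E\varphi .
\label{ode}
\end{equation}
For any two solutions, $\varphi_1^\dagger\tau^1\varphi_2$ is independent of $u$.

In the variable $t=e^{nu}/n$, the coefficient matrix of this system tends to $i\eta^n\tau^1F_n/\kappa$ as $t\to\infty$. The trace and determinant of $\tau^1F_n$ are real, so by (ii) its eigenvalues form a nonreal conjugate pair. The limiting system thus has one decaying and one growing direction. Exponential dichotomies persist under perturbations that tend to zero \cite{Coppel}. Hence (\ref{ode}) has a nonzero solution $\varphi_\eta$ that decays exponentially in $t$, together with its derivatives. For this solution $\varphi_\eta^\dagger\tau^1\varphi_\eta=0$.

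The point $e^u=0$ is a regular singular point with exponents $\pm i\nu$. Every solution is therefore a combination of the functions $e^{\mp i\nu u}[w_\pm+O(e^{\rho u})]$, where the brackets are convergent power series in $e^u$. By (\ref{w}), the two coefficients of $\varphi_\eta$ have equal moduli. We can thus normalize it so that
\begin{equation}
\varphi_\eta(u)=w_-e^{i\nu u}+r_\eta w_+e^{-i\nu u}+O(e^{\rho u})\quad(u\to-\infty),
\qquad |r_\eta|=1 .
\label{r}
\end{equation}
An incoming wave is blueshifted up to the Planck scale and is totally reflected there in momentum space. The two phases $r_\pm$ are all that we need to know about $F$.

Let $\hat f_\eta=|p|^{-1/2}\varphi_\eta$ for $\eta p>0$, and $\hat f_\eta=0$ otherwise. The one-sided powers $|p|^{-1/2\pm i\nu+j}$, $j\ge0$, are locally integrable homogeneous distributions, so the equation also holds at $p=0$. Thus $f_+$ and $f_-$ are smooth solutions of $H_{\rm lin}f=Ef$.

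Their behavior at large $|y|$ follows by transforming the series at $p=0$ term by term (Erd\'elyi's lemma \cite{Erdelyi}). The same lemma applies to their derivatives. The leading term is given by
\begin{equation}
\int_0^\infty\frac{dp}{\sqrt{2\pi}}\,p^{-1/2+i\nu}e^{ipy}
=e^{i\theta}|y|^{-1/2-i\nu}\times
\begin{cases}b\,\omega,&y>0,\\ a\,\bar\omega,&y<0,\end{cases}
\label{FT}
\end{equation}
where $\omega=e^{i\pi/4}$, $\theta=\arg\Gamma(\frac12+i\nu)$, and
\[
a=\frac{e^{\pi\nu/2}}{\sqrt{2\cosh\pi\nu}},\qquad
b=\frac{e^{-\pi\nu/2}}{\sqrt{2\cosh\pi\nu}} .
\]
Any combination of $f_\pm$ therefore behaves, as $y\to\sigma\infty$, like
\begin{equation}
f=|y|^{-1/2}\Big[B^{\rm in}_\sigma w_-|y|^{-i\nu}+B^{\rm out}_\sigma w_+|y|^{i\nu}+O(|y|^{-\rho})\Big].
\label{fas}
\end{equation}
Each differentiation gains a factor $|y|^{-1}$, also in the remainder. With rows labeled by $\sigma=+,-$ and columns by $\eta=+,-$, the amplitudes of $f_\eta$ form the unitary matrices
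\begin{equation}
U_{\rm in}=e^{i\theta}\begin{pmatrix}b\omega&a\bar\omega\\ a\bar\omega&b\omega\end{pmatrix},\qquad
U_{\rm out}=e^{-i\theta}\begin{pmatrix}a\omega r_+&b\bar\omega r_-\\ b\bar\omega r_+&a\omega r_-\end{pmatrix}.
\label{U}
\end{equation}

No other solution tends to zero at infinity. Indeed, such a solution $f$ is tempered, and on the half-line $\eta p>0$ its transform is given by a solution $\varphi$ of (\ref{ode}). Take a smooth step $\chi(u)$ rising from 0 to 1. The function $\chi\hat f_\eta$ is a Schwartz function. Testing the equation for $f$ against it gives
\[
0=\int\chi'\,\varphi_\eta^\dagger\tau^1\varphi\,du=\varphi_\eta^\dagger\tau^1\varphi .
\]
In $\mathbb C^2$, the vectors $\tau^1$-orthogonal to a nonzero null vector are its multiples, so $\varphi\propto\varphi_\eta$. After a combination of $f_\pm$ is subtracted, the transform is supported at $p=0$. What remains is a polynomial that tends to zero, and so it vanishes. We have proved the following.

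\medskip\noindent{\bf Proposition.} {\it The solutions of $H_{\rm lin}f=Ef$ that tend to zero at infinity have the form (\ref{fas}). The vector $B^{\rm in}\in\mathbb C^2$ is arbitrary and determines $f$. Moreover $B^{\rm out}=S_0B^{\rm in}$, where}
\begin{equation}
S_0=U_{\rm out}U_{\rm in}^\dagger=e^{-2i\theta}
\begin{pmatrix}ab(r_++r_-)&i(a^2r_+-b^2r_-)\\ i(a^2r_--b^2r_+)&ab(r_++r_-)\end{pmatrix}.
\label{S0}
\end{equation}

Define $\Delta$ by $e^{i\Delta}=r_+/r_-$. Since $2ab=1/\cosh\pi\nu$, the reflection probability is $\cos^2(\Delta/2)/\cosh^2\pi\nu$, which gives Eq.~(\ref{main}). If $F$ is even, the two equations (\ref{ode}) coincide. Then $\Delta=0$ and ${\cal T}=\tanh^2\pi\nu$.

\subsection{Power corrections.}

Let $F=q^n\tau^2$. The mass $M$ can then be removed, both in (\ref{H}) and in (\ref{Hlin}). The matrix ${\rm diag}(Q,Q^{-1})$, with $Q^4=(E+M)/(E-M)$, maps solutions with mass $0$ and energy $\sqrt{E^2-M^2}$ to solutions with mass $M$ and energy $E$. It preserves $k$ and the current, and it maps the spinors (\ref{w}) to their counterparts.

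At $M=0$, the upper component $\phi$ of $\varphi$ satisfies the Schr\"odinger equation with a Morse potential,
\[
\kappa^2\phi''+\big[k^2+\eta^n(n\kappa+2\mu)e^{nu}-e^{2nu}\big]\phi=0 .
\]
Its decaying solution is $X^{-1/2}W_{\lambda,i\nu/n}(X)$, where $W$ is the Whittaker function and
\[
X=\frac{2e^{nu}}{n\kappa},\qquad \lambda=\eta^n\Big(\frac12+\frac{\mu}{n\kappa}\Big).
\]
For $X\to0$ one has \cite{DLMF}
\[
X^{-1/2}W_{\lambda,\gamma}(X)\simeq\frac{\Gamma(-2\gamma)}{\Gamma(\frac12-\lambda-\gamma)}X^{\gamma}+(\gamma\to-\gamma).
\]
The upper components of $w_+$ and $w_-$ are equal, so comparison with (\ref{r}) gives
\begin{equation}
r_\eta=\Big(\frac{n\kappa}{2}\Big)^{2i\nu/n}
\frac{\Gamma(2i\nu/n)\,\Gamma(\frac12-\lambda-i\nu/n)}{\Gamma(-2i\nu/n)\,\Gamma(\frac12-\lambda+i\nu/n)} .
\label{Morse}
\end{equation}

For odd $n$, the reflection formula for $\Gamma$ yields $e^{i\Delta}=\sin[\pi(\mu-ik)/n\kappa]/\sin[\pi(\mu+ik)/n\kappa]$. Hence
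\begin{equation}
\cos^2\frac\Delta2=\frac{\sin^2(\pi\mu/n\kappa)\,\cosh^2(\pi\nu/n)}{\sin^2(\pi\mu/n\kappa)+\sinh^2(\pi\nu/n)} .
\label{odd}
\end{equation}
At fixed $k$, this runs from 0 to 1 as $\mu$ runs from $0$ to $n\kappa/2$. Every value of ${\cal T}$ allowed by (\ref{main}) therefore occurs.

The case $n=1$ provides an independent check. Put $\kappa y=\sinh\kappa\xi'$. A local rotation about $\tau^3$ turns $H_{\rm lin}$ into the Dirac operator with the kink mass $\mu\tanh\kappa\xi'$, up to a pure gauge term. Its reflection probability is the P\"oschl--Teller expression $\sin^2(\pi\mu/\kappa)/[\sin^2(\pi\mu/\kappa)+\sinh^2\pi\nu]$, in agreement with (\ref{main}) and (\ref{odd}).

\section{Nonlinear profile.}

We now show that $S_0$ controls the scattering for every profile allowed by (i).

\subsection{Amplitudes and current.}

Put $s=h/c$ and $\hat\zeta=-i\partial_\xi$. Under the substitution (\ref{Y}), $hp$ becomes $s(\hat\zeta+ic'/2)$, and $\partial_\xi s=-c's$. On each side the equation $H_h\psi=E\psi$ becomes $PY=0$, where
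\begin{equation}
P=\tau^1\hat\zeta+\beta-E+\sum_jF_js^j\Big(\hat\zeta^j+\sum_{l<j}g_{jl}\hat\zeta^l\Big).
\label{P}
\end{equation}
The $g_{jl}$ are polynomials without constant term in $c'$ and its $\xi$-derivatives. They are bounded together with their derivatives, and they are integrable as $\xi\to+\infty$.

There is $s_0>0$ such that, for real $\zeta$, real $s$ with $|s|\le s_0$, and $v\in\mathbb C^2$,
\begin{equation}
\big|[\tau^1\zeta+F(s\zeta)]v\big|\ge C^{-1}\big(|\zeta|+|s\zeta|^n\big)|v| .
\label{symbol}
\end{equation}
To see this, note that by (ii) the smallest singular value of $1+t\tau^1F_n$ is at least $(1+|t|)/C$ for all real $t$. Taking $t=s^n\zeta^{n-1}$ gives (\ref{symbol}) for the leading term of $F$. The terms with $1\le j<n$ are absorbed by means of $|s\zeta|^j\le\epsilon|s\zeta|^n+C_\epsilon s_0|\zeta|$.

Far from the wall $s\to s_\sigma=h/c_\sigma$, and the dispersion relation is
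\[
\det[\tau^1\zeta+\beta-E+F(s_\sigma\zeta)]=0 .
\]
The left side is a real polynomial of degree $2n$. By (\ref{symbol}) its real roots stay bounded as $h\to0$, and on bounded sets it equals $k^2-\zeta^2+O(h^\rho)$. For small $h$ it thus has two simple real roots $\zeta_\pm=\pm k+O(h^\rho)$, and $n-1$ roots in each open half-plane. We normalize the null vectors $v_\pm$ belonging to $\zeta_\pm$ by
\[
v_\pm^\dagger\big[\tau^1+s_\sigma F'(s_\sigma\zeta_\pm)\big]v_\pm=\pm1 ,
\]
with a positive upper component. Then $v_\pm=w_\pm+O(h^\rho)$. The dependence of $\zeta_\pm$ and $v_\pm$ on $\sigma$ is left implicit.

We use the following theorem on asymptotic integration \cite{Coppel}. Suppose that a constant first-order system has only semisimple eigenvalues on the imaginary axis, and add an integrable perturbation. Then the bounded solutions of the two systems on a half-line are in linear one-to-one correspondence, and corresponding solutions differ by $o(1)$.

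Apply this to (\ref{P}), written as a system for $Y,\dots,Y^{(n-1)}$. (Boundedness of $Y$ implies that of its derivatives, by Lemma 1 below.) The solutions bounded as $x\to\sigma\infty$ form a space of dimension $n+1$, and they satisfy
\begin{equation}
Y=A^{\rm in}_\sigma v_-e^{i\zeta_-\xi}+A^{\rm out}_\sigma v_+e^{i\zeta_+\xi}+o(1),
\label{A}
\end{equation}
with the corresponding relations for the first $n-1$ derivatives. The leading coefficient of $H_h$ is invertible everywhere by (ii), so all solutions on the line form a space of dimension $2n$. The bounded ones therefore have dimension at least $2(n+1)-2n=2$.

The current between two smooth functions is
\[
[\Phi,\psi]=c\,\Phi^\dagger\tau^1\psi+h\sum_j\sum_{l=0}^{j-1}\big((hp)^l\Phi\big)^\dagger F_j\,(hp)^{j-1-l}\psi .
\]
If $H_h\psi=E\psi$, direct differentiation gives
\begin{equation}
\partial_x[\Phi,\psi]=-i\big((H_h-E)\Phi\big)^\dagger\psi .
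\label{Green}
\end{equation}
The current between the plane waves $\zeta_+$ and $\zeta_-$ of the limiting equation vanishes, since it is both constant and oscillating. So if $\psi$ is a bounded solution and $\Phi$ has the asymptotic form (\ref{A}) with amplitudes $B$, then
\begin{equation}
\langle B^{\rm out},A^{\rm out}\rangle-\langle B^{\rm in},A^{\rm in}\rangle
=-i\int\big((H_h-E)\Phi\big)^\dagger\psi\,dx .
\label{pair}
\end{equation}
Taking $\Phi=\psi$ shows that $|A^{\rm out}|=|A^{\rm in}|$.

\medskip\noindent{\bf Theorem 1.} {\it Assume (i) and (ii). For small $h$ and every $A^{\rm in}\in\mathbb C^2$, the equation $H_h\psi=E\psi$ has exactly one bounded solution with these incoming amplitudes. Its outgoing amplitudes are $A^{\rm out}=S_hA^{\rm in}$, where $S_h$ is unitary and}
\begin{equation}
\big\|S_h-h^{-2i\nu}S_0\big\|\le C\,h^\rho\ln(1/h).
\label{thm}
\end{equation}
{\it In particular, the transmission probability is given by (\ref{main}) with an error $O(h^\rho\ln(1/h))$.}
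\medskip

We shall insert into (\ref{pair}) an approximate solution built from the linear wall. For this we need a bound on the exact solution that is uniform in $h$.

\subsection{Bound on the exact solution.}

The first estimate is of the type known in the theory of regularly degenerating equations \cite{VL}.

\medskip\noindent{\bf Lemma 1.} {\it If $s_0$ is small enough and $|s(\xi_0)|\le s_0$, every solution of $PY=0$ satisfies $|Y^{(l)}(\xi_0)|\le C_l\sup_{|\xi-\xi_0|\le1}|Y|$ for all $l$.}

\medskip\noindent{\it Proof.} Put $s_*=s(\xi_0)$ and $P_0=\tau^1\hat\zeta+F(s_*\hat\zeta)$. Using $L^2$ norms, define
\[
N(f)=\|f'\|+\|(s_*\partial)^nf\| .
\]
Let $f$ be supported in the interval $I=\{|\xi-\xi_0|<\ell\}$. By (\ref{symbol}) and Plancherel's theorem, $N(f)\le C\|P_0f\|$. On $I$ we have $s/s_*=1+O(\ell)$, and each term of (\ref{P}) containing $g_{jl}$ has a spare factor $s$. Hence
\[
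\|(P-P_0)f\|\le C(\ell+s_0)N(f)+C\|f\| .
\]
Fixing $\ell$ and $s_0$ small, we obtain $N(f)\le C(\|Pf\|+\|f\|)$.

Now let $f$ be any smooth function on $I$. For $\ell/2\le r<R\le\ell$, apply the last inequality to $\chi f$, where $\chi$ equals 1 on the concentric interval of radius $r$ and is supported in that of radius $R$. We mark norms on these intervals by subscripts. The commutator obeys
\[
\|[P,\chi]f\|\le C(R-r)^{-n}\sum_{l<n}\|(s_*\partial)^lf\|_R .
\]
For $0<\epsilon\le1$ and $l<n$, interpolation gives
\[
\|(s_*\partial)^lf\|_R\le\epsilon\|(s_*\partial)^nf\|_R+C\epsilon^{1-n}\|f\|_R .
\]
Taking $\epsilon$ to be a small multiple of $(R-r)^n$, we find
\[
N_r(f)\le\tfrac12N_R(f)+C\|Pf\|_\ell+C(R-r)^{-n^2}\|f\|_\ell .
\]
Iterate this along radii whose successive gaps decrease geometrically, with ratio larger than $2^{-1/n^2}$. The result is $N_r(f)\le C_{r,R}(\|Pf\|_R+\|f\|_R)$, where the same argument allows any outer radius $R\le\ell$.

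Finally, $PY^{(l)}=[P,\partial^l]Y$. All derivatives of the coefficients in the $j$th term of (\ref{P}) are $O(|s_*|^j)$. The right side is therefore bounded in norm by $C_l\sum_{i<l}(\|Y^{(i)}\|+N(Y^{(i)}))$. Induction on $l$, on shrinking intervals, bounds every $\|Y^{(l)}\|$ by $C_l\|Y\|_\ell$. Sobolev's inequality completes the proof. $\square$

\medskip
Define $\|\psi\|_*=\sup_x(|c|+h)^{1/2}|\psi|$. Note that $|Y|\le\|\psi\|_*$.

\medskip\noindent{\bf Lemma 2.} {\it For small $h$, every bounded solution satisfies $\|\psi\|_*\le C|A^{\rm in}|$.}

\medskip\noindent{\it Proof.} Put $\delta(x)=h/\min(1,|x|)$, so that $|s|\le C\delta$. Let $L$ be large, $h\le1/L$, and $|x|\ge Lh$. On the side $\sigma$, consider
\[
\Phi_\pm=|c|^{-1/2}v_\pm e^{i\zeta_\pm\xi}.
\]
By (\ref{P}), $P(v_\pm e^{i\zeta_\pm\xi})$ is bounded by $C(|s-s_\sigma|+|s|\sum|g_{jl}|)$. By (i), the integral of this bound from $\xi(x)$ to $\infty$ is at most $C\delta(x)$. Equation (\ref{Green}) then gives
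\begin{equation}
\sigma[\Phi_\pm,\psi](x)=\pm A_\sigma^{\rm out/in}+O(\delta)\|\psi\|_* .
\label{drift}
\end{equation}
On the other hand, Lemma 1 and the definition of the current give
\[
\sigma[\Phi_\pm,\psi](x)=e^{-i\zeta_\pm\xi}\,v_\pm^\dagger\tau^1Y+O(\delta)\|\psi\|_* .
\]
The vectors $v_\pm$ form a basis, uniformly in $h$. Hence, with $C$ independent of $L$,
\begin{equation}
|Y|\le C\big(|A_\sigma^{\rm in}|+|A_\sigma^{\rm out}|\big)+C\delta(x)\|\psi\|_*\qquad(|x|\ge Lh).
\label{outer}
\end{equation}

Suppose the lemma is false. Then there are solutions $\psi_i$ with $h_i\to0$, $\|\psi_i\|_*=1$, and all amplitudes tending to zero. We may assume that their parameters $(E,M,\mu)$ converge. Fix $L$ large. By (\ref{outer}), for large $i$ the supremum defining $\|\psi_i\|_*$ is attained in $|x|\le Lh_i$.

The functions $f_i(y)=h_i^{1/2}\psi_i(h_iy)$ are bounded by 1. They solve (\ref{H}) with $h=1$ and with the profile $c(h_iy)/h_i$, which converges to $\kappa y$ locally with all derivatives. The leading coefficient of these equations is locally uniformly invertible. A subsequence therefore converges, locally with all derivatives, to a solution $f$ of $H_{\rm lin}f=Ef$. This solution is nonzero, because the supremum is attained in $|y|\le L$.

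But (\ref{outer}) gives $|f|\le C|y|^{-3/2}$ for $|y|\ge L$. All amplitudes in (\ref{fas}) thus vanish, and $f=0$ by the Proposition. This is a contradiction. $\square$

\subsection{Proof of Theorem 1.}

By Lemma 2 the map $\psi\mapsto A^{\rm in}$ is injective. Its domain has dimension at least two, so it is bijective. Thus $S_h$ exists, and it is unitary by (\ref{pair}).

Take a unit vector $B^{\rm in}$, and put $B^{\rm out}=h^{-2i\nu}S_0B^{\rm in}$. Let $f$ be the solution for the linear wall with incoming amplitudes $h^{-i\nu}B^{\rm in}$. For $|x|\le2$ define
\[
\Phi_0(x)=(\kappa h)^{-1/2}\,z'(x)^{1/2}f\big(z(x)/h\big).
\]
The transformation from $x$ to $z$, with the factor $z'^{1/2}$, takes $D_c$ exactly into $\kappa D$. It takes $p$ into $\tilde p=\frac12(gp_z+p_zg)$, where $g(z)=z'(x)=1+O(|z|^\rho)$. The only error in $\Phi_0$ therefore comes from $F(h\tilde p)-F(hp_z)$.

By Leibniz's rule, on bounded sets of $z$,
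\[
\tilde p^{\,j}-p_z^j=\sum_{l\le j}a_{jl}(z)\,\partial_z^l,\qquad
|a_{jl}|\le C|z|^{\max(0,\,\rho-j+l)}\le C(|z|+h)^{\rho-j+l}.
\]
Also, by (\ref{fas}),
\[
\big|h^{-1/2}\partial_z^lf(z/h)\big|\le C(|z|+h)^{-l-1/2}.
\]
The term with $F_j$ thus contributes at most $Ch^j(|z|+h)^{\rho-j-1/2}$. Since only $j\ge\rho$ occurs,
\begin{equation}
|(H_h-E)\Phi_0|\le Ch^\rho(|x|+h)^{-1/2}\qquad(|x|\le2).
\label{res}
\end{equation}

For $\sigma x\ge1$ define
\[
\Phi_1=|c|^{-1/2}\big(B_\sigma^{\rm in}v_-e^{i\zeta_-\xi}+B_\sigma^{\rm out}v_+e^{i\zeta_+\xi}\big).
\]
By (\ref{P}) and (i), the integral of $|(H_h-E)\Phi_1|$ over this region is $O(h^\rho)$. Now use $z'/\kappa|z|=1/|c|$ and $|z/h|^{\pm i\nu}=h^{\mp i\nu}e^{\pm ik\xi}$ in (\ref{fas}). It follows that $\Phi_0-\Phi_1=O(h^\rho)$ on $1\le|x|\le2$, together with its first $n$ derivatives.

Join $\Phi_0$ to $\Phi_1$ on these intervals with a fixed smooth cutoff. The resulting function $\Phi$ has amplitudes $B$ and satisfies
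\[
\int|(H_h-E)\Phi|\,(|c|+h)^{-1/2}dx\le Ch^\rho\Big(1+\int_0^2\frac{dx}{x+h}\Big)\le Ch^\rho\ln(1/h).
\]
Equation (\ref{pair}) and Lemma 2 now give
\[
\big|\langle h^{-2i\nu}S_0B^{\rm in},S_hA^{\rm in}\rangle-\langle B^{\rm in},A^{\rm in}\rangle\big|\le Ch^\rho\ln(1/h)\,|A^{\rm in}|
\]
for all $A^{\rm in}$ and all unit $B^{\rm in}$. Since $S_0$ is unitary, this is (\ref{thm}). $\square$

\subsection{The $^3$He-A film.}

For the film (\ref{film}) we have $\rho=2$ and $z=d\sinh(x/d)$. In units of $d$ and $\kappa=c_0/d$, the small parameter is $\varepsilon=1/(2mc_0d)$. Equations (\ref{S0}), (\ref{Morse}) and (\ref{thm}) give
\begin{gather}
S_h=e^{i\vartheta}\begin{pmatrix}{\rm sech}\,\pi\nu&i\tanh\pi\nu\\ i\tanh\pi\nu&{\rm sech}\,\pi\nu\end{pmatrix}+O\big(\varepsilon\ln(1/\varepsilon)\big),\label{Sfilm}\\
e^{i\vartheta}=(2m\kappa)^{i\nu}\,
\frac{\Gamma(i\nu)\,\Gamma(\frac12-i\nu)\,\Gamma\big(-\frac{\mu+ik}{2\kappa}\big)}
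{\Gamma(-i\nu)\,\Gamma(\frac12+i\nu)\,\Gamma\big(-\frac{\mu-ik}{2\kappa}\big)} .\nonumber
\end{gather}
The error is uniform for $k/T_H$ in a compact subset of $(0,\infty)$ and bounded $\mu/T_H$. It is also uniform in $M$, which can be removed as in Sec.~III\,B. The transmission probability $\tanh^2(k/2T_H)$ is the same, in the limit, for every profile with the same slope at the wall.

\section{System of walls.}

Let $c$ now have simple zeros $x_1<\dots<x_J$, with the same behavior at infinity as in (i). Put $\kappa_\alpha=|c'(x_\alpha)|$ and $\nu_\alpha=k/\kappa_\alpha$. We take $\rho=2$ if $F_1=0$ and $c''$ vanishes at every zero, and $\rho=1$ otherwise.

A wall with negative slope is reduced to the previous case by conjugation with $\tau^3$. This replaces $(c,\mu,F)$ by $(-c,-\mu,\tau^3F\tau^3)$. Each wall thus has its own matrix $S_{0,\alpha}$ and its own flat coordinate $\xi_\alpha$, defined as in Sec.~II on the two adjacent domains. Between neighboring walls, $\xi_\alpha+\xi_{\alpha+1}$ is a constant $\ell_\alpha$.

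Let $\Sigma_h$ be the scattering matrix obtained by connecting the matrices $h^{-2i\nu_\alpha}S_{0,\alpha}$ in series. A wave leaving one wall enters its neighbor with the factor $e^{ik\ell_\alpha}$. By (\ref{main}), the transmission of each wall is bounded below, so its transfer matrix is bounded. Hence $\Sigma_h$ is well defined and unitary, and all internal amplitudes are bounded by $C$ times the incoming ones.

\medskip\noindent{\bf Theorem 2.} {\it For small $h$, the exact scattering matrix of the system exists, is unitary, and differs from $\Sigma_h$ by $O(h^\rho\ln(1/h))$.}

\medskip\noindent{\it Proof.} We first extend Lemma 2. In the definition of $\delta$, replace $|x|$ by the distance to the nearest wall. In a domain between two walls, take for $\Phi_\pm$ the two relativistic waves of Sec.~II, and call their currents with $\psi$ at the midpoint the amplitudes of that domain. Applied to these waves, $P$ gives $O(|s|)$, whose $\xi$-integral from the midpoint to $x$ is $O(\delta(x))$. So (\ref{drift}) and (\ref{outer}) hold in every domain, with the amplitudes of that domain.

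Suppose that $h_i\to0$, $\|\psi_i\|_*=1$, and the amplitudes at $+\infty$ tend to zero. Rescale about $x_J$ as in Lemma 2. Any limit $f$ is $O(|y|^{-1/2})$, and by (\ref{outer}) both of its amplitudes on the right vanish. The transmission amplitudes of $S_{0,J}$ are nonzero, so the Proposition gives $f=0$.

The currents $[\Phi_\pm,\psi_i]$ at $x_J-Lh_i$ therefore tend to zero for every fixed $L$. By (\ref{drift}), the amplitudes of the next domain have upper limit at most $C/L$. Since $L$ is arbitrary, they tend to zero. Repeating the argument at each wall, we find that all amplitudes and all rescaled solutions tend to zero. With (\ref{outer}) this gives $\|\psi_i\|_*\to0$, a contradiction. Thus Lemma 2 holds, and the dimension count gives the unitary scattering matrix as before.

Now take a solution of the series connection. Construct $\Phi_0$ at each wall with the amplitudes that this solution assigns to it. On a fixed interval in the middle of each internal domain, the functions coming from the two walls agree up to $O(h^\rho)$, together with $n$ derivatives. Join them there, and attach $\Phi_1$ in the two outer domains. Estimate (\ref{res}) holds at each wall, and (\ref{pair}) completes the proof as before. $\square$

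\medskip
For two walls, with reflection probabilities $R_1$ and $R_2$ given by (\ref{main}), summing the multiple reflections gives
\begin{equation}
{\cal T}=\frac{(1-R_1)(1-R_2)}{\big|1-\sqrt{R_1R_2}\,e^{i\Theta}\big|^2}+O\big(h^\rho\ln(1/h)\big),
\qquad\Theta=\Theta_0+2(\nu_1+\nu_2)\ln\frac1h ,
\label{two}
\end{equation}
where $\Theta_0$ is independent of $h$. Consider the film Hamiltonian with two walls of equal $\kappa$. The leading term of (\ref{two}) is then invariant under
\[
m\to m\exp(2\pi^2T_H/k)
\]
at fixed $k$ and $\mu$. It oscillates between $1$ and $[\sinh^2\pi\nu/(2+\sinh^2\pi\nu)]^2$, and it has no limit as $m\to\infty$.

\section{Discussion.}

The solutions $f_+$ and $f_-$ correspond to Volovik's two analytic continuations \cite{Volovik}. His current condition fixes the ratio $b^2/a^2=e^{-k/T_H}$ in (\ref{U}) and is equivalent to $|r_\pm|=1$. His conjugation relation between the two solutions amounts to $r_+=r_-$. Taken together, these would lead to the $\tanh^2$ law, although he does not extract it and justifies the solutions only where reflection is negligible. Theorem 1 shows that the continuation is correct at every $k/T_H>0$ and supplies the missing phases. It also shows that $r_+=r_-$ is a property of the particular Planck-scale terms and can fail.

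The independence from Planck-scale physics thus has a definite range. For $k\gg T_H$ it holds in the whole class considered, since the limiting reflection probability is at most $4e^{-k/T_H}$. For $k\lesssim T_H$ it fails. The corrections $q^2\tau^2$ and $q^3\tau^2$ are both superluminal, yet at $\mu=0$ the first makes the wall opaque as $k/T_H\to0$, while the second leaves it transparent.

The magnitude of the correction survives in the factor $h^{-2i\nu}$. Its energy derivative corresponds to the delay $(2E/\kappa k)\ln(1/h)$, which is the time needed to reach $|x|\sim h$ and return. This explains how a finite transmission is compatible with the relativistic theory. At $h=0$ the Hamiltonian is a sum of two free Dirac operators on complete lines, and no boundary condition joins them. As $h\to0$ the crossing keeps a finite probability but takes an ever longer time. A second wall converts this phase into the oscillation (\ref{two}).

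We have taken the profile as given and the mass terms as constant. The results do not cover multiple zeros of $c$, corrections that add propagating branches, or energies that approach the threshold together with $h$.

\begin{thebibliography}{99}
\bibitem{JV} T.~A. Jacobson and G.~E. Volovik, Pis'ma Zh. Eksp. Teor. Fiz. {\bf 68}, 833 (1998), gr-qc/9811014.
\bibitem{Volovik} G.~E. Volovik, {\it Vierbein walls in condensed matter}, gr-qc/9911026.
\bibitem{JK} T. Jacobson and T. Koike, in {\it Artificial Black Holes}, edited by M. Novello, M. Visser and G. Volovik (World Scientific, 2002), cond-mat/0205174.
\bibitem{Review} G.~E. Volovik, Phys. Rep. {\bf 351}, 195 (2001), gr-qc/0005091.
\bibitem{NV} J. Nissinen and G.~E. Volovik, Phys. Rev. D {\bf 97}, 025018 (2018), arXiv:1710.07616.
\bibitem{Gogin} L. Gogin, L. Rossi, F. Rossi and F. Dolcini, {\it The Dirac paradox in 1+1 dimensions and its realization with spin-orbit coupled nanowires}, arXiv:2109.07355.
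\bibitem{Morice} C. Morice {\it et al.}, {\it Synthetic gravitational horizons in low-dimensional quantum matter}, arXiv:2104.03875.
\bibitem{EV} J.~C.~A. Elve\~na and K.~H. Villegas, {\it Fermionic signatures of antispacetime-spacetime domain walls}, arXiv:2609.19065.
\bibitem{BMPS} R. Brout, S. Massar, R. Parentani and Ph. Spindel, Phys. Rev. D {\bf 52}, 4559 (1995).
\bibitem{Corley} S. Corley, Phys. Rev. D {\bf 57}, 6280 (1998), hep-th/9710075.
\bibitem{CPF} A. Coutant, R. Parentani and S. Finazzi, Phys. Rev. D {\bf 85}, 024021 (2012), arXiv:1108.1821.
\bibitem{BCV} F. Belgiorno, S.~L. Cacciatori and A. Vigan\`o, {\it Analogue Hawking effect: a master equation}, arXiv:2003.04236.
\bibitem{DR} T. Damour and R. Ruffini, Phys. Rev. D {\bf 14}, 332 (1976).
\bibitem{Coppel} W.~A. Coppel, {\it Stability and Asymptotic Behavior of Differential Equations} (Heath, Boston, 1965); {\it Dichotomies in Stability Theory} (Springer, Berlin, 1978).
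\bibitem{Erdelyi} A. Erd\'elyi, {\it Asymptotic Expansions} (Dover, New York, 1956), Sec.~2.8.
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Sec.~13.14.
\bibitem{VL} M.~I. Vishik and L.~A. Lyusternik, Uspekhi Mat. Nauk {\bf 12}, No.~5, 3 (1957).
\end{thebibliography}

\end{document}
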